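\documentclass[aps,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Rogue waves of any order triggered from the ground state of a nonlinear resonant medium in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a slab of two-level atoms that start in the ground state and are driven by a laser through the entrance face. The Maxwell-Bloch equations have rogue wave solutions at a critical frequency, but these solutions presuppose a medium that has been coherently excited since the infinite past. We prove that a rogue wave of any order can be triggered from the ground state to any accuracy, although never exactly, and we find the optimal accuracy. After a preparation time $T$, the smallest field error over all input pulses is $\exp[-(\kappa+o(1))T\ln T]$. The rate $\kappa$ solves an explicit equation that involves only the amplitude $d$ and the detuning of the carrier. It is the same for all orders, and no breather on that carrier has a higher rate. At resonance $\kappa=0.754\ldots\times d$.
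\\
\noindent\textbf{KEYWORDS}: Maxwell-Bloch equations, Rogue waves, Causality, Optimal pulse design.
\end{abstract}
\pacs{42.50.Md, 42.65.Tg, 02.30.Ik}
\maketitle

\section{Introduction}

A coherent light pulse in a resonant medium continually exchanges energy with the atoms, and this exchange gives rise to some of the best understood effects of nonlinear optics. The classical example is self-induced transparency \cite{McCall,Lamb}, whose governing Maxwell-Bloch (MB) equations are completely integrable \cite{AKN}.

Rogue waves are a more recent addition to this picture. Their prototype is the Peregrine solution \cite{Peregrine}, and their observation in optical fibers \cite{Solli,Kibler} has raised the question of how to produce them on demand. For a two-level medium, He, Xu, Porsezian, Cheng and Tchofo Dinda \cite{He} showed that the velocity of a breather jumps at a critical frequency of the control laser. At that frequency the breather becomes a first-order rogue wave, and they proposed this as a mechanism of generation. Higher-order rogue waves of MB-type systems have been obtained by Darboux transformations \cite{LHP,Wang}, and an inverse scattering theory on a continuous-wave background is now available \cite{LBKG,BGKL,Abeya,LBK}.

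These rogue waves are exact solutions on the whole time axis, in which the atoms at every depth already carry a suitable polarization as time tends to $-\infty$. An experiment starts with unexcited atoms and controls only the light that enters the sample. The distinction matters, since the familiar exact solutions of the MB equations are not causal \cite{LM}. It therefore remains to be shown that a laser can trigger a rogue wave at all, and to be found how long this takes.

In this paper we answer both questions for the model of Ref.~\cite{He} and for rogue waves of every order. We construct a triggering pulse, and we prove that no pulse, whatever its shape or intensity, is asymptotically faster.

\section{Theoretical model and analytical results}

\subsection{Theoretical model}

The field envelope $E$, the polarization $\rho$ and the inversion $N$ obey
\begin{equation}\label{MB}
E_\xi=\rho,\qquad \rho_\tau=-2i\eta\rho+EN,\qquad N_\tau=-\tfrac12(E\bar\rho+\bar E\rho),
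\end{equation}
where $\tau$ is the retarded time and $\xi$ is the depth. Multiplying $E$ and $\rho$ by $e^{2i\eta\tau}$ removes $\eta$ and replaces the laser frequency $b$ by the detuning $\Delta=b+2\eta$. We work in this frame and put
\[
S=\begin{pmatrix}N&\rho\\ \bar\rho&-N\end{pmatrix},\qquad
Q=\frac12\begin{pmatrix}0&-E\\ \bar E&0\end{pmatrix}.
\]
The Bloch equations read $S_\tau=[Q,S]$, so the operator norm $\|S\|=1$ is conserved. With the Pauli matrices $\sigma_j$, Eq.~\eqref{MB} is the compatibility condition of
\begin{equation}\label{Lax}
\Psi_\tau=X\Psi,\quad X=-\frac{i\lambda}{2}\sigma_3+Q;\qquad \Psi_\xi=Y\Psi,\quad Y=\frac{i}{2\lambda}S .
\end{equation}

\emph{The carrier.} As in Ref.~\cite{He}, the background is $E_0=de^{i\phi}$, $\rho_0=iaE_0$, $N_0=-a\Delta$, where $d>0$, $\phi=a\xi+\Delta\tau$ and $a=(\Delta^2+d^2)^{-1/2}$. On this background Eq.~\eqref{Lax} is solved by
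\begin{equation}\label{Psi0}
\Psi_0=e^{i\phi\sigma_3/2}\exp\Big[-\frac i2\Big(\tau+\frac{a\xi}{\lambda}\Big)H\Big],\qquad H=(\lambda+\Delta)\sigma_3+d\sigma_2 .
\end{equation}
The eigenvalues of $H$ are $\pm k$, where
\[
k^2=(\lambda-\lambda_*)(\lambda-\bar\lambda_*),\qquad \lambda_*=-\Delta+id .
\]
We take $k>0$ on the real axis, so that $ak(0)=1$. We also set
\begin{equation}\label{t}
t=\frac{k}{\lambda-\bar\lambda_*},\qquad \zeta=t^2=\frac{\lambda-\lambda_*}{\lambda-\bar\lambda_*},\qquad
M=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\end{equation}
The eigenvectors of $H$ for $\pm k$ are $M(\pm t,1)^{\mathsf T}$.

\emph{Breathers and rogue waves.} Let $\psi_j\neq0$ be a vector solution of Eq.~\eqref{Lax} at a point $\lambda_j$ with $\im\lambda_j>0$, and let $P_j$ be the orthogonal projector onto it. The Darboux matrix
\[
D_j=I+\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}-1\Big)P_j
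\]
is unitary for real $\lambda$. It maps solutions of Eq.~\eqref{Lax} to solutions of the same system for a new solution of Eq.~\eqref{MB}, with field $E-4\im\lambda_j\,(P_j)_{12}$ \cite{Matveev}. Applying $m$ such steps to the carrier gives an \emph{$m$-breather} $(E_r,S_r)$. Its Lax pair is solved by $D\Psi_0$, where $D=D_m\cdots D_1$, and $S_r=DS_0D^{-1}|_{\lambda=0}$.

The breather of Ref.~\cite{He} has $m=1$ and $\lambda_1=2(\alpha_1-\eta)-2i\beta_1$. Its critical condition $\alpha_1=-b/2$, $\beta_1=-d/2$ says that $\lambda_1=\lambda_*$. Accordingly, a \emph{rogue wave of order $m$} has $\lambda_1=\dots=\lambda_m=\lambda_*$. It is built as in Ref.~\cite{GLL}: choose a function $g(\zeta)$ analytic at $0$, put $v=\Psi_0M(1,g)^{\mathsf T}$, and take for $\psi_j$ the value of $\zeta^{1-j}D_{j-1}\cdots D_1v$ at $\lambda_*$. This gives
\begin{equation}\label{RW}
D\Psi_0M(1,g)^{\mathsf T}=O(\zeta^m)\qquad(\lambda\to\lambda_*).
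\end{equation}
The first $m$ Taylor coefficients of $g$ are free parameters that fix the position and the pattern of the wave. For $m=1$ and $g=0$ we recover the rogue wave of Ref.~\cite{He},
\[
E_r=E_0\Big[-1+\frac{4(1+i\im z)}{1+|z|^2}\Big],\qquad z=d\Big(\tau+\frac{a\xi}{\lambda_*}\Big).
\]
We count the carrier itself as the case $m=0$.

\emph{The triggering problem.} The atoms fill the slab $0\le\xi\le L$ and are in the ground state when the laser is switched on at time $-T$:
\begin{equation}\label{data}
S(-T,\xi)=-\sigma_3,\qquad E(\tau,0)=E_{\rm in}(\tau)\quad(\tau\ge-T).
\end{equation}
The input $E_{\rm in}$ may be any piecewise continuous function. Since $\|S\|=1$, the Picard iteration $E\mapsto E_{\rm in}+\int_0^\xi\rho\,d\xi'$ converges on every rectangle, so the solution is unique and global. We want it to reproduce a given wave $E_r$ on a window $\mathcal W=[0,\tau_1]\times[0,L]$, with $\tau_1,L>0$. The best accuracy available after the preparation time $T$ is
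\[
\mathcal E(T)=\inf_{E_{\rm in}}\ \sup_{\mathcal W}|E-E_r| .
\]

\subsection{Basic idea and results}

The answer is expressed through Kapteyn's function \cite{Watson}
\begin{equation}\label{omega}
\omega(z)=\ln\left|\frac{z\exp\sqrt{1-z^2}}{1+\sqrt{1-z^2}}\right| ,
\end{equation}
with the principal square root. It is harmonic away from the origin and from the real slits $|z|\ge1$, and it vanishes on these slits. It equals $\ln|z|+O(1)$ near $0$ and $|\im z|+O(1/|z|)$ near $\infty$. The logarithmic derivative of the expression between the bars is $\sqrt{1-z^2}/z$. Hence $\omega$ increases strictly from $-\infty$ to $+\infty$ along every nonreal ray, and there is a unique $\kappa>0$ with
\begin{equation}\label{kappa}
\omega\Big(\frac{\lambda_*}{2\kappa}\Big)=0 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For a rogue wave of any order $m\ge0$, with any parameters, and for any window $\mathcal W$,}
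\begin{equation}\label{main}
\lim_{T\to\infty}\frac{\ln\mathcal E(T)}{T\ln T}=-\kappa .
\end{equation}
\emph{More precisely, the following hold.}

(a) \emph{If $\kappa'<\kappa$ and $T$ is large, there is an input for which $|E-E_r|+\|S-S_r\|\le T^{-\kappa'T}$ on $\mathcal W$. This remains true if the window grows with $T$, provided that $\tau_1=o(T^2\ln^2T)$.}

(b) \emph{If $\kappa'>\kappa$ and $T$ is large, every input gives $\sup_{\mathcal W}|E-E_r|>T^{-\kappa'T}$. This part holds for every $m$-breather as well.}
\medskip

A pulse can always be preceded by darkness, so $\mathcal E$ is nonincreasing. Part (b) thus shows that no pulse of finite duration triggers a rogue wave exactly. By Eq.~\eqref{main}, the shortest preparation time that gives the accuracy $\epsilon$ is
\begin{equation}\label{time}
T_\epsilon\sim\frac{1}{\kappa}\,\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\qquad(\epsilon\to0).
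\end{equation}

At resonance, $\Delta=0$, Eq.~\eqref{kappa} gives $\kappa=d/(2\ell)$, where $\ell e^{\sqrt{1+\ell^2}}=1+\sqrt{1+\ell^2}$. The root $\ell=0.66274\ldots$ is the Laplace limit of celestial mechanics, so $\kappa=0.754\ldots\times d$. This case includes the example $d=1$, $b=-1$, $\eta=\frac12$ of Ref.~\cite{He}. In general, $\omega$ increases with $\arg z$ in the first quadrant and is even in both coordinates, so
\[
\tfrac12\sqrt{\Delta^2+d^2}<\kappa\le\tfrac1{2\ell}\sqrt{\Delta^2+d^2}.
\]

The proof compares two matrix functions of $\lambda$. For a solution of the triggering problem, let $U(\tau,\xi,\lambda)$ solve $U_\tau=XU$ with $U=I$ at $\tau=-T$, and put
\[
\Sigma(\xi,\lambda)=-U\sigma_3U^{-1}\big|_{\tau=0}.
\]
This is the state of a test atom at depth $\xi$ whose transition is detuned by $\lambda$. The matrices $U_\xi$ and $YU-UY|_{\tau=-T}$ solve the same linear equation in $\tau$ and vanish at $\tau=-T$, so they are equal. As $Y|_{\tau=-T}$ commutes with $\sigma_3$, we find that $\Sigma$ is entire in $\lambda$ and satisfies
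\begin{equation}\label{Sigma}
\Sigma_\xi=\frac{i}{2\lambda}[S,\Sigma],\qquad \Sigma(\xi,0)=S(0,\xi),\qquad \|\Sigma\|\le e^{T|\im\lambda|}.
\end{equation}
For the target wave, the corresponding matrix is $R=-D\Psi_0(H/k)(D\Psi_0)^{-1}$ at $\tau=0$. Explicitly,
\begin{equation}\label{R}
R=-\frac1kDe^{i\phi\sigma_3/2}He^{-i\phi\sigma_3/2}D^{-1},\qquad R_\xi=\frac{i}{2\lambda}[S_r,R],\qquad R(\xi,0)=S_r(0,\xi).
\end{equation}

The function $R$ is analytic near $\lambda=0$, but it has a branch point at $\lambda_*$, so it cannot equal $\Sigma$. The basic idea is that each Taylor coefficient at $\lambda=0$ on which $\Sigma$ and $R$ agree gains a factor of about $1/T$ in accuracy throughout the slab. The branch point limits the number of such coefficients to about $\kappa T$, and this number can be reached. We prove (b) first and then (a). Below, $C$, $c$ and the constants in $O(\cdot)$ estimates may depend on the target, the window and the auxiliary rates, but not on $T$ or on the input.

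\subsection{The speed limit}

Let $\kappa<\kappa_1<\kappa'$. Suppose that, for arbitrarily large $T$, some input gives $|E-E_r|\le\epsilon:=T^{-\kappa'T}$ on $\mathcal W$, where $E_r$ is an $m$-breather. We derive a contradiction.

\emph{Step 1: from the field to the atoms.} Put $\delta(\xi)=(S-S_r)(0,\xi)$, and let the unitary matrix $U_r$ solve $\partial_\tau U_r=Q_rU_r$ with $U_r=I$ at $\tau=0$. The equation
\[
(S-S_r)_\tau=[Q_r,S-S_r]+[Q-Q_r,S]
\]
gives $S-S_r=U_r\delta U_r^{-1}+O(\epsilon)$ on $\mathcal W$. Since $\rho-\rho_r=(E-E_r)_\xi$, the integral of $(U_r\delta U_r^{-1})_{12}$ over any $\xi$-interval is $O(\epsilon)$, for each $\tau\in[0,\tau_1]$.

The field $E_r$ is real analytic and not identically zero. So there are a time $\tau_2\in(0,\tau_1]$ and an interval $[\xi_1,\xi_2]\subset[0,L]$ on which $U_r^{-1}\sigma_3U_r\ne\pm\sigma_3$ at $\tau=\tau_2$. On this interval the real-linear map
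\[
\mathcal P(\xi):\ \delta\mapsto\big(\delta_{12},\,(U_r\delta U_r^{-1})_{12}|_{\tau=\tau_2}\big)
\]
is injective on traceless Hermitian matrices, and it has a smooth left inverse $\mathcal L(\xi)$. We know that $\int_{\xi_1}^\xi\mathcal P\delta=O(\epsilon)$. Writing $\delta=\mathcal L\,\partial_\xi\int_{\xi_1}^\xi\mathcal P\delta$ and integrating by parts, we get
\begin{equation}\label{weak}
\int_{\xi_1}^{\xi}\delta\,d\xi'=O(\epsilon),\qquad \xi_1\le\xi\le\xi_2 .
\end{equation}

\emph{Step 2: from the atoms to the test atoms.} At $\tau=0$ let
\[
V=De^{i\phi\sigma_3/2}M\begin{pmatrix}t&-t\\1&1\end{pmatrix},\qquad Z=V^{-1}\Sigma V .
\]
The matrix $V$ is analytic and invertible near $\lambda=0$, and $V^{-1}RV=-\sigma_3$. By Eq.~\eqref{Psi0}, $V_\xi=\frac{i}{2\lambda}(S_rV+akV\sigma_3)$. Therefore
\begin{equation}\label{Z}
Z_\xi=\frac{i}{2\lambda}\big[V^{-1}\delta V-ak\sigma_3,\,Z\big].
\end{equation}
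For $0<|\lambda|\le1/T$, Eq.~\eqref{Sigma} gives $Z=O(1)$, and then $Z_\xi=O(1/|\lambda|)$.

The entries $Z_{12}$ and $Z_{21}$ obey scalar equations with the constant coefficients $\mp iak/\lambda=\mp i/\lambda+O(1)$ and with a forcing term linear in $\delta$. We solve each by variation of constants up to the midpoint $\xi_0$ of $[\xi_1,\xi_2]$, starting from the endpoint for which the exponential kernel stays bounded. In the forcing integral we integrate by parts and use Eq.~\eqref{weak}. At $\xi=\xi_0$ this yields
\begin{equation}\label{off}
|Z_{12}|+|Z_{21}|\le C\big(e^{-c|\im(1/\lambda)|}+\epsilon|\lambda|^{-2}\big).
\end{equation}

Define $f(\lambda)=Z_{11}=-\frac12\tr(\Sigma R)$ at $\xi=\xi_0$. Since $Z^2=I$, we have $1-f^2=Z_{12}Z_{21}$. Let $r=1/(T\ln^2T)$. On the circle $|\lambda|=4r$ the function $1-f^2$ is bounded. By Eq.~\eqref{off} it is at most $T^C\epsilon^2$ there, except on arcs of total angle $O(1/\ln T)$. Poisson's inequality for $\ln|1-f^2|$ then gives $|1-f^2|\le\epsilon^2e^{CT}$ for $|\lambda|\le2r$. With Cauchy's estimate we obtain
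\begin{equation}\label{small}
|f|\ge\tfrac12,\qquad |f'|\le\epsilon^2e^{CT}\qquad\text{for }|\lambda|\le r .
\end{equation}

\emph{Step 3: the branch point.} Let $\varpi=\prod_{j=1}^m(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$. By Eq.~\eqref{R}, $k\varpi R$ is a polynomial in $\lambda$. Hence $q=k\varpi f$ is entire, with $|q|\le C(1+|\lambda|)^{2m+1}e^{T|\im\lambda|}$. The function
\[
h=k^3\varpi^2f'=k^2\varpi q'-\big[(\lambda+\Delta)\varpi+k^2\varpi'\big]q
\]
is entire too. Cauchy's estimate on discs of radius $1/T$ gives $|h|\le T^Ce^{T|\im\lambda|}$ for $|\lambda|\le T$.

Consider the annulus $r<|\lambda|<T$, slit along the real segments $|\lambda|\ge2\kappa_1$. In this domain
\[
\ln|h(\lambda)|-2\kappa_1T\,\omega(\lambda/2\kappa_1)
\]
is subharmonic. It is at most $C\ln T$ on the slits and on the outer circle, by the properties of $\omega$. On the inner circle, Eq.~\eqref{small} bounds it by $-2(\kappa'-\kappa_1)T\ln T+O(T\ln\ln T)$, which is negative. So it is at most $C\ln T$ throughout.

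Because $\kappa_1>\kappa$, we have $\omega(\lambda/2\kappa_1)\le-c$ on a fixed neighborhood of the segment $[0,\lambda_*]$. It follows that $|h|\le e^{-cT}$ in that neighborhood. Choose in it a fixed loop, based at $0$, that avoids the zeros of $k^2\varpi$ and winds once around $\lambda_*$ but not around $\bar\lambda_*$. Along this loop $k$ changes sign, so $f=q/(k\varpi)$ returns as $-f$. Thus
\[
2|f(0)|\le\oint\frac{|h|\,|d\lambda|}{|k^3\varpi^2|}\le Ce^{-cT}.
\]
This contradicts Eq.~\eqref{small} and proves (b).

\subsection{Construction of the triggering pulse}

We first describe the matrices that a pulse can produce at the entrance face.

\medskip\noindent\textbf{Lemma.} \emph{Let $\hat U(\lambda)$ be entire, of exponential type at most $T/2$, and $SU(2)$-valued for real $\lambda$. Then $\hat U$ is a locally uniform limit of matrices $U(0,0,\lambda)$ generated by smooth inputs supported in $(-T,0)$.}

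\medskip\noindent\emph{Proof.} We use Potapov's theorem \cite{Potapov,ArovDym}: an entire matrix function $W$ that is contractive for $\im\lambda>0$, unitary for real $\lambda$ and equal to $I$ at $0$ is the monodromy matrix of a system $W_x=i\lambda\mathcal H(x)W$ on a finite interval, where $\mathcal H$ is measurable, $\mathcal H\ge0$ and $\tr\mathcal H=1$.

By the Phragm\'en-Lindel\"of principle, $\|\hat U\|\le e^{T|\im\lambda|/2}$. So the theorem applies to $W=e^{i\lambda T/2}\hat U(\lambda)\hat U(0)^{-1}$. Since $\det W=e^{i\lambda T}$, the interval has length $T$.

Each value of $\mathcal H$ is a convex combination of rank-one orthogonal projectors. Hence $\mathcal H$ is a weak-$*$ limit of step functions whose values are such projectors. The monodromy matrices converge locally uniformly, as one sees term by term in their iterated-integral series. Thus $\hat U$ is a limit of products
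\[
K_0e^{-i\lambda x_1\sigma_3/2}K_1\cdots e^{-i\lambda x_\nu\sigma_3/2}K_\nu,\qquad K_j\in SU(2),\quad x_j>0,\quad \textstyle\sum x_j=T .
\]
The exponentials describe intervals without light. A short real or imaginary pulse of fixed area produces, in the limit of zero width, a rotation generated by $\sigma_2$ or $\sigma_1$. By Euler's decomposition, three such pulses produce any $K_j$. \hfill$\square$
\medskip

Now fix a rogue wave of order $m$ and a rate $\kappa_1>0$ with $\kappa'<\kappa_1<\kappa$. Put
\[
n=\lfloor\kappa_1(T-4m-2)\rfloor .
\]
We shall build a matrix $\hat U$ as in the Lemma for which $-\hat U\sigma_3\hat U^{-1}-R(0,\lambda)$ vanishes to order $n$ at $\lambda=0$.

We work in the variable $t$ of Eq.~\eqref{t}, in which both $\lambda=\bar\lambda_*+2id/(1-t^2)$ and $k=2idt/(1-t^2)$ are single valued. The unit disc covers the half-plane $\im\lambda>0$ twice, with $t=0$ at $\lambda_*$. The unit circle covers the real axis twice, once with $k>0$ and once with $k<0$. The points $t=\pm1$ correspond to $\lambda=\infty$. Let $t_0$ be the point where $\lambda=0$ and $k>0$.

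\emph{Step 1: free parameters.} Let $y(\zeta)$ be a polynomial of degree less than $m$ whose coefficients have modulus at most $T^{2m}$ (if $m=0$, then $y=0$). It will be chosen in Step 4, and all estimates until then are uniform in $y$. Put
\[
\beta_0=T^{-2m-1},\qquad s(\zeta)=\zeta^m+\beta_0y(\zeta),\qquad \beta(t)=\beta_0+t\,s(t^2).
\]
As $T\to\infty$ we have $\beta\to t^{2m+1}$. So $|\beta|\to1$ on the unit circle, the zeros $t_1,\dots,t_{2m+1}$ of $\beta$ tend to $0$, and the points $\mu_j=\lambda(t_j)$ tend to $\lambda_*$. We introduce three entire functions,
\[
\chi=\prod_{j=1}^{2m+1}\sin(\lambda-\mu_j)\sin(\lambda-\bar\mu_j),\qquad
J=J_n\Big(\frac{n\lambda}{2\kappa_1}\Big),\qquad
w=\Big[\frac12\Big(1-\frac{\sin(\lambda/\kappa_1)}{\lambda/\kappa_1}\Big)\Big]^n ,
\]
where $J_n$ is the Bessel function. Both $J^2$ and $w$ have a zero of order exactly $2n$ at $0$. By the choice of $n$, both $\chi J^2$ and $\chi w$ are bounded by $Ce^{T|\im\lambda|}$. On the real axis,
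\[
c\le\chi\le C,\qquad 0\le J^2\le1,\qquad \big(c\min\{1,\lambda^2\}\big)^n\le w\le1 .
\]

\emph{Step 2: an entire approximation of $k$.} Cut the $\lambda$-plane along the rays $\Gamma=\{x\lambda_*,\,x\bar\lambda_*:x\ge1\}$, and let $\Gamma_\varrho$ be their closed $\varrho$-neighborhood. Since $\kappa_1<\kappa$, we can fix $\varrho\in(0,d/2)$ so small that $\omega(\lambda/2\kappa_1)\ge c|\lambda|$ on $\Gamma_\varrho$. We also require $\Gamma_\varrho$ to stay at a positive distance from the points $\lambda_*+\pi j$ and $\bar\lambda_*+\pi j$, for integers $j\ne0$. Then $|\chi|\ge c$ on the closure of $\Gamma_\varrho\setminus\Gamma_{\varrho/2}$ when $T$ is large.

Debye's expansion \cite[Sec.~10.41]{DLMF} states that
\[
|J_n(nz)|=\frac{e^{n\omega(z)}}{\sqrt{2\pi n}\,|1-z^2|^{1/4}}\,\big(1+o(1)\big)\qquad(n\to\infty),
\]
uniformly in closed sectors that avoid the real axis. Hence $|J|^2\ge e^{cT|\lambda|}$ on $\Gamma_\varrho$.

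On the upper component of $\Gamma_\varrho$ put
\[
\Xi=-(\lambda-\bar\lambda_*)\,\zeta s(\zeta)/\beta_0,
\]
and on the lower one put $\Xi(\lambda)=\overline{\Xi(\bar\lambda)}$. Note that $|\Xi|\le T^C(1+|\lambda|)$. With $\Gamma_\varrho$ to the left of its boundary, define
\[
\Theta(\lambda)=\frac1{2\pi i}\int_{\partial\Gamma_\varrho}\frac{k(\mu)-\Xi(\mu)}{\chi(\mu)J(\mu)^2}\,\frac{d\mu}{\mu-\lambda},\qquad
p_0=\begin{cases}k+\chi J^2\Theta&\text{outside }\Gamma_\varrho,\\ \Xi+\chi J^2\Theta&\text{inside }\Gamma_\varrho.\end{cases}
\]
By the Plemelj formula $p_0$ is entire, and by symmetry it is real on the real axis. By Cauchy's theorem it does not change if $\varrho$ is replaced by $\varrho/2$.

There is a constant $c_1>0$ such that, for either contour, $|\Theta|\le e^{-2c_1T}$ at distance at least $\varrho/4$ from the contour. Every $\lambda$ is that far from one of the two contours. Therefore the real entire function
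\[
p=p_0-e^{-c_1T}\chi\,(J^2+w)
\]
satisfies $|p|\le T^C(1+|\lambda|)e^{T|\im\lambda|}$. On the real axis,
\begin{equation}\label{kp}
k-p=\chi\big[(e^{-c_1T}-\Theta)J^2+e^{-c_1T}w\big].
\end{equation}
This quantity lies between $ce^{-c_1T}w$ and $Ce^{-c_1T}$, and it has a zero of order exactly $2n$ at $0$.

Now regard $G=1-p/k$ as a function of $t$. It is analytic for $t\ne0,\pm1,\infty$, and $G(t)+G(-t)=2$. Equation \eqref{kp} and the bound $|k|\ge d$ give, on the unit circle,
\begin{equation}\label{G}
e^{-CT}|t-t_0|^{2n}|1-t^2|\le G(t)\le2 .
\end{equation}
Near $t=0$ we have $1-\Xi/k=\beta/\beta_0$, and $p-\Xi$ is divisible by $\chi$, which is in turn divisible by $\beta$. Hence $G/\beta$ is analytic in the unit disc, apart from at most a simple pole at $t=0$.

\emph{Step 3: factorization.} For $|t|<1$ define
\[
\Phi(t)=\exp\Big[-\frac{iT\lambda}{2}+\frac1{4\pi}\int_0^{2\pi}\frac{e^{i\theta}+t}{e^{i\theta}-t}\,\ln\frac{G(e^{i\theta})}{|\beta(e^{i\theta})|^2}\,d\theta\Big],\qquad F=\beta\Phi .
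\]
Taking Poisson integrals of the logarithms in Eq.~\eqref{G}, we get
\begin{equation}\label{Phi}
e^{-CT}|t-t_0|^{n}|1-t^2|^{1/2}\le|\Phi(t)|\,e^{-T\im\lambda/2}\le C .
\end{equation}
The function $\ln G-2n\ln|t-t_0|$ is real analytic on the circle except at $\pm1$. So $F/(t-t_0)^n$ extends continuously, without zeros, to the circle except at $\pm1$, and $|F|^2=G$ there.

Consequently the formula $F(t)=\overline{(G/F)(1/\bar t)}$ continues $F$ analytically to $|t|>1$. By the last statement of Step 2, the continued function is analytic in $\mathbb C\setminus\{\pm1\}$ and has at most a simple pole at infinity. Write
\[
F(t)=A-tB,\qquad A=\frac{F(t)+F(-t)}{2},\qquad B=\frac{F(-t)-F(t)}{2t}.
\]
The functions $A$ and $B$ are even in $t$ and regular at $t=0$ and $t=\infty$. They are therefore entire functions of $\lambda$. For real $\lambda$,
\[
|A|^2+|B|^2=\tfrac12\big[G(t)+G(-t)\big]=1 .
\]
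Both have exponential type at most $T/2$. In the upper half-plane this follows from the upper bound in Eq.~\eqref{Phi}. In the lower half-plane it follows from the reflection formula, the lower bound in Eq.~\eqref{Phi} and the bound on $p$. Finally, $F$ has a zero of order $n$ at $t_0$. So on the branch $k>0$,
\begin{equation}\label{contact}
(A,B)=B\,(t,1)+O(\lambda^n)\qquad(\lambda\to0),
\end{equation}
where this last estimate, like the orders of vanishing below, is meant at fixed $T$.

\emph{Step 4: fitting the rogue wave parameters.} We now choose $y$ so that
\begin{equation}\label{fit}
B=gA+O(\zeta^m)\qquad(\lambda\to\lambda_*).
\end{equation}
There is nothing to do if $m=0$. Otherwise, split $\ln[\Phi(t)(1+tg(t^2))]$ near $t=0$ into its even part $\ell_e$ and its odd part $\ell_o$. Let $\hat y$ be the polynomial of degree less than $m$ defined by
\[
t\,\hat y(t^2)=-\tanh\ell_o(t)+O(t^{2m+1}).
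\]
By Eq.~\eqref{G}, $\int|\ln G|\,d\theta\le CT$. So the Taylor coefficients of $\ell_o$ up to order $2m-1$ are $O(T)$, and the coefficients of $\hat y$ are $O(T^{2m-1})$. For large $T$, the map $y\mapsto\hat y$ thus sends the closed polydisc of Step 1 into itself.

The functions $\chi$, $\Xi$ and $p$ depend continuously on $y$. By Eq.~\eqref{G} and dominated convergence, so does $\hat y$. Brouwer's theorem provides a fixed point $y=\hat y$. For this $y$,
\[
F\,(1+tg)=\beta_0(1-\tanh\ell_o)\,e^{\ell_o+\ell_e}+O(t^{2m+1})=\frac{\beta_0e^{\ell_e}}{\cosh\ell_o}+O(t^{2m+1}).
\]
The last fraction is even in $t$, while the odd part of the left side is $t(gA-B)$. This proves Eq.~\eqref{fit}.

Take the Darboux matrix $D$ of the rogue wave at $\tau=\xi=0$, where $\Psi_0=I$, and set
\[
u=\begin{pmatrix}u_1\\u_2\end{pmatrix}=\zeta^{-m}DM\begin{pmatrix}A\\B\end{pmatrix},\qquad
\hat U(\lambda)=\begin{pmatrix}u_1(\lambda)&-\overline{u_2(\bar\lambda)}\\ u_2(\lambda)&\overline{u_1(\bar\lambda)}\end{pmatrix}.
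\]
The vector $u$ is regular at $\lambda_*$ by Eqs.~\eqref{RW} and \eqref{fit}. It is regular at $\bar\lambda_*$ because $D$ is a polynomial of degree at most $m$ in $\zeta$. So $u$ is entire, of type at most $T/2$, and of unit length for real $\lambda$. Hence $\hat U$ satisfies the hypotheses of the Lemma.

For real $\lambda$, the matrix $\hat\Sigma=-\hat U\sigma_3\hat U^{-1}$ equals $I-2uu^\dagger$. By Eq.~\eqref{R}, $R(0,\lambda)=I-2\Pi$, where $\Pi$ is the orthogonal projector onto $DM(t,1)^{\mathsf T}$. Equation \eqref{contact} then shows that the analytic function $\hat\Sigma-R(0,\cdot)$ vanishes to order $n$ at $\lambda=0$. On a fixed small disc it is bounded by $e^{CT}$. The Schwarz lemma bounds it by $e^{CT}T^{-n}$ on the circle $|\lambda|=1/T$. By the Lemma there is a smooth input on $[-T,0)$ for which
\begin{equation}\label{entrance}
\max_{|\lambda|=1/T}\|\Sigma(0,\lambda)-R(0,\lambda)\|\le e^{CT}T^{-n}.
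\end{equation}

\emph{Step 5: propagation.} Let $e(\xi)$ be the maximum of $\|\Sigma-R\|$ over $|\lambda|=1/T$. By the maximum principle, $\|(S-S_r)(0,\xi)\|\le e(\xi)$. Equations \eqref{Sigma} and \eqref{R} give
\[
(\Sigma-R)_\xi=\frac{i}{2\lambda}\big([S,\Sigma-R]+[S-S_r,R]\big),
\]
and so $e(\xi)\le e(0)+CT\int_0^\xi e$. Gronwall's inequality and Eq.~\eqref{entrance} yield, on the whole slab,
\[
\|(S-S_r)(0,\xi)\|\le\epsilon_0:=e^{CT}T^{-\kappa_1T}.
\]

For $\tau\ge0$ we take $E_{\rm in}(\tau)=E_r(\tau,0)$. Then
\[
|E-E_r|\le\int_0^\xi\|S-S_r\|\,d\xi',\qquad \|S-S_r\|\le\epsilon_0+\int_0^\tau|E-E_r|\,d\tau' .
\]
Iterating these inequalities gives
\begin{equation}\label{life}
\|S-S_r\|\le\epsilon_0\sum_{j\ge0}\frac{(\tau\xi)^j}{(j!)^2}\le\epsilon_0e^{2\sqrt{\tau L}},\qquad |E-E_r|\le L\epsilon_0e^{2\sqrt{\tau L}} .
\end{equation}
Here $\epsilon_0$ does not depend on $\tau_1$. If $\tau_1=o(T^2\ln^2T)$, the exponential factor is $T^{o(T)}$. Since $\kappa_1>\kappa'$, this proves (a) and completes the proof of the Theorem.

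\subsection{Comparison with previous work}

Reference \cite{He} obtains the first-order rogue wave as a limit within a family of exact solutions, each of which has its own pre-excited medium. It then suggests that a laser tuned to the critical frequency generates this wave and can sustain it. The Theorem turns laser generation into a statement about the initial-boundary value problem \eqref{data}, and it covers all orders. Equation \eqref{life} quantifies how long the triggered solution follows the rogue wave.

The critical condition $\lambda_j=\lambda_*$ also acquires an operational meaning. The time needed to set up the carrier is fixed by its branch point, as in part (b). A rogue wave has all its Darboux singularities at that same point. Step 4 uses this to fit a wave of any order with no loss in the rate $\kappa$.

The Darboux constructions \cite{LHP,Wang} and the inverse scattering theories \cite{LBKG,BGKL,Abeya,LBK} allow more levels or a broadened line, but they prescribe a nonzero background in the distant past. Causal solutions have been analyzed by Li and Miller \cite{LM} for decaying inputs, and by Filipkovska and Kotlyarov \cite{FK} for periodic pumping. Those works find the asymptotic response to a given input, whereas we optimize over all inputs for a given response. To our knowledge, neither the reachability of these rogue waves from the ground state nor a law such as Eq.~\eqref{time} had been established.

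Several tools are borrowed. Designing a pulse through spectral factorization of its $SU(2)$ transfer matrix is the idea of the Shinnar-Le Roux method \cite{SLR} and of quantum signal processing \cite{LYC,AMT}, which concern a single spin. A cost of the form $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$, governed by Bessel functions, is familiar from Hamiltonian simulation \cite{LC}. The comparison with $\omega$ in part (b) is modeled on Kapteyn's inequality for Bessel functions \cite{Watson}. The new ingredients here are the passage between the field in an extended medium and the expansion of $\Sigma$ at $\lambda=0$, and the factorization on the spectral curve of the carrier with prescribed Darboux data.

As is common in time-optimal spin control \cite{KBG}, we put no bound on the peak intensity. Part (b) therefore applies under any power limit, while the pulses of part (a) may be very intense. We have not determined the optimal rate under such a limit, or in the presence of relaxation or line broadening.

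\section{Conclusion}

We have solved the problem of triggering the rogue waves of the sharp-line MB equations with the input laser alone. There are three main findings.\\
{\bf(i)} A rogue wave of any order and with any parameters can be triggered from the ground state to any accuracy, in both the field and the atomic variables. No pulse of finite duration triggers it exactly.\\
{\bf(ii)} The optimal error after a preparation time $T$ is $\exp[-(\kappa+o(1))T\ln T]$, with $\kappa$ given by Eq.~\eqref{kappa}. The triggered solution keeps this accuracy for times $o(T^2\ln^2T)$.\\
{\bf(iii)} The rate $\kappa$ is independent of the order of the wave and of the length of the slab. To leading order, a rogue wave at the critical frequency takes no longer to prepare than the bare carrier, and no breather can be prepared faster.

\end{document}
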